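\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6in, textheight=9in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\gog}{\mathcal{G}}
\newcommand{\velam}{\vec E_\Lambda}
\newcommand{\gspan}[1]{\langle #1\rangle}
\newcommand{\Graph}[1]{\mathsf{graph}(#1)}
\newcommand{\Restate}[3]{\medskip\par\noindent
  {\bf #1 \ref{#2}.} {\it #3}\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of autostackability for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brittenham, Hermiller and Susse
that the fundamental group of a compact 3-manifold is autostackable when
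the boundary is empty or consists of incompressible tori. The flow
function is given by a direct formula on a tree of spaces, and a finite
cover is used to identify the vertices of that tree of spaces with the
elements of the group. From the geometric pieces we need only shortlex
automaticity and one inequality for closest point projections.

Independently, we also show that every automatic group is autostackable.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Finite state automata solve the word problem in automatic
groups~\cite{ECHLPT} and in groups with a finite convergent rewriting
system. The first class omits the groups of closed \emph{Nil} and
\emph{Sol} manifolds, and the second is not known to contain all closed
3-manifold groups~\cite{HS,GL}. Brittenham, Hermiller and Holt~\cite{BHH}
introduced autostackability as a common framework, and Brittenham,
Hermiller and Susse~\cite{BHS} proved that it covers every compact
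3-manifold with incompressible toral boundary. In this paper we give a
short proof of their theorem.

Let $G$ be a group with a finite inverse-closed generating set $A$, and
let $T$ be a spanning tree of the Cayley graph $\Gamma_A(G)$. A
\emph{bounded flow function} assigns a directed path $\Phi(e)$ to each
directed edge $e$, subject to three conditions.
\begin{description}
\item[(F1)] The path $\Phi(e)$ begins and ends where $e$ does, and its
length is bounded independently of $e$.
\item[(F2)] If $e$ lies in $T$, in either direction, then $\Phi(e)=e$.
\item[(F3)] Every sequence of directed edges outside $T$, in which each
term lies on the $\Phi$--image of its predecessor, is finite.
\end{description}
The \emph{normal form} $\nf(g)$ is the label of the non-backtracking path
in $T$ from $1$ to $g$. Write $e_{g,a}$ for the edge labeled $a$ that
starts at $g$, and $\phi(g,a)$ for the label of $\Phi(e_{g,a})$. The triple
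$(A,T,\Phi)$ is an \emph{autostackable structure}, and $G$ is
\emph{autostackable}, if
$$\Graph{\Phi}:=\{(\nf(g),a,\phi(g,a)) \mid g\in G,\ a\in A\}$$
is synchronously regular.

Closed geometric 3-manifolds were treated in~\cite{BHH}, so the problem is
to glue along tori. The proof in~\cite{BHS} uses normal forms made of right
coset representatives. Multiplying such a word by a generator can send an
element of an edge group back through the whole word. To control this,
each vertex group is given, for each incident edge group, a flow function
that is invariant under that subgroup away from the subgroup itself. These
flow functions are obtained from coset automatic structures and from a
theorem on group extensions. Recently Gray and Linton~\cite{GL} showed that
$\pi_1(M)*\Z$ has a finite convergent rewriting system for every compact
3-manifold $M$, and they extended the theorem of~\cite{BHS} to arbitrary
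boundary. Their approach uses virtual fibering and a combination theorem
for rewriting systems.

We use left cosets, as Hermiller and Mart\'inez-P\'erez do for HNN
extensions in~\cite[Section~4]{HMP}, and we work on a tree of spaces in the
sense of Scott and Wall~\cite{SW}. An edge inside a vertex space flows
within that vertex space. An edge joining two vertex spaces slides
sideways until it reaches the one edge of $T$ that joins them. No
invariance is needed, only a finite state rule for the direction in which
to slide; we call such a rule a \emph{descent}.

The obstacle is that a tree of spaces is not a Cayley graph. For a graph of
groups with $n$ vertices and fundamental group $P$, its vertex set consists
of $n$ copies of $P$. However, so does any group that contains $P$ with
index $n$. After the background in Section~\ref{sec:background}, we use
this observation in Section~\ref{sec:gog} to prove the following.

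\Restate{Theorem}{thm:gog}{Let $\gog$ be a graph of groups over a finite
connected graph with $n$ vertices. Suppose that each vertex group has an
autostackable structure in which every incident edge group has a descent.
Then every group containing $\pi_1(\gog)$ as a subgroup of finite index at
least $n$ is autostackable.}

The case of one vertex is close to~\cite[Corollary~4.6]{HMP}. Gray and
Linton meet the same surplus of vertices in the form of a free factor of
rank $n-1$, and they use finite index subgroups to lower its rank to
one~\cite[Section~2]{GL}. In Theorem~\ref{thm:gog} no free factor remains.

In Section~\ref{sec:gates} we construct descents by the greedy rule: move
to the shortlex least nearby element of the same coset. This works when the
subgroup is \emph{gated}, which means roughly that all distances from a
given point to the subgroup can be measured through one point of the
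subgroup.

\Restate{Proposition}{prop:descent}{If $K$ is shortlex automatic over $A$,
then $K$ has an autostackable structure in which every subgroup that is
gated over $A$ has a descent.}

In Section~\ref{sec:3mfld} residual finiteness supplies a finite cover in
which the Seifert pieces have product fundamental groups and the number of
pieces is at most the degree. This completes the proof
of~\cite[Theorem~6.2]{BHS}.

\Restate{Theorem}{thm:main}{The fundamental group of a compact 3-manifold
with incompressible toral boundary is autostackable. This includes all
closed 3-manifolds.}

As in~\cite{BHS}, we rely on geometrization and, for the cusped hyperbolic
pieces, on theorems of Farb and of Antol\'in and Ciobanu. Our additional
inputs are Hempel's residual finiteness theorem and a projection inequality
of Sisto, which takes the place of bounded coset penetration. Neither
involves automata. We use no result of~\cite{BHS} or~\cite{GL}, no coset
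automatic structures, no virtual fibering, and no automatic structure on
the group of a nongeometric manifold.

Section~\ref{sec:aut} is a supplement that is not used in this proof. It
shows that the prefix-closure hypothesis in~\cite[Theorem~4.1]{BHH} can be
dropped for automatic groups.


\section{Background: Definitions and notation}\label{sec:background}

Generating sets are finite and inverse-closed, and no letter represents
the identity. As in~\cite{BHS}, two letters may represent the same element.
We write $d$ for the word metric, $|g|:=d(1,g)$, and $\ell(w)$ for the
length of a word $w$. The prefix of $w$ of length $j$ is $w(j)$, with
$w(j):=w$ when $j>\ell(w)$.

\subsection{Regular languages and autostackability}

Synchronously regular relations include all products of regular languages,
and they are closed under Boolean operations and
quantifiers~\cite[Chapter~1]{ECHLPT}. Given normal forms for $G$, we call a
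function on $G$ \emph{regular} if it takes finitely many values and the
normal forms of the elements in each fiber form a regular language. The set
$\Graph{\Phi}$ is the union of the products
$$\{\nf(g)\mid \phi(g,a)=w\}\times\{a\}\times\{w\}.$$
Hence $\Phi$ is bounded and has synchronously regular graph if and only if
$\phi(\cdot,a)$ is a regular function for each $a\in A$.

A free product of finitely many autostackable groups is
autostackable~\cite[Theorem~3.2]{BHJ}: take alternating products of normal
forms, and use the flow function of each factor in each of its left cosets.

\subsection{Automatic groups}

A regular set of normal forms for $K$ over $A$ is an \emph{automatic
structure with uniqueness} if there is an integer $\kappa\ge1$ such that
$$d\big(\nf(k)(j),\nf(ka)(j)\big)\le\kappa
\qquad\text{for all } k\in K,\ a\in A,\ j\ge0.$$
The \emph{multiplier relation} $\{(\nf(k),\nf(kh))\mid k\in K\}$ is then
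synchronously regular for each $h\in K$~\cite[Section~2.3]{ECHLPT}. The
group $K$ is \emph{shortlex automatic} over an ordered set $A$ if the
shortlex least representatives form such a structure. In that case we order
the elements of $K$ by their normal forms. The shortlex order is a
well-order, and it is a synchronously regular relation on words. Word
hyperbolic groups are shortlex
automatic~\cite[Theorems~3.4.5 and~2.5.1]{ECHLPT}.

\subsection{Graphs of groups}\label{sub:gog}

Let $\gog$ be a graph of groups over a finite connected graph $\Lambda$
with vertex set $V$ and directed edge set $\velam$. An edge $f$ runs from
$i(f)$ to $t(f)$ and has reverse $\bar f$. Write $H_f\le G_{i(f)}$ for the
image of its edge group. The group $P:=\pi_1(\gog)$ contains the vertex
groups $G_v$, together with elements $\tau_f$ satisfying
$$\tau_{\bar f}=\tau_f^{-1}\qquad\text{and}\qquad
\tau_f^{-1}H_f\tau_f=H_{\bar f}.$$
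Here $\tau_f=1$ exactly when $f$ lies in a chosen spanning tree of
$\Lambda$.

Form a graph with a vertex for each $v\in V$ and each coset $pG_v$ in $P$,
and with a directed edge for each $f\in\velam$ and each coset $pH_f$. This
edge runs from $pG_{i(f)}$ to $p\tau_fG_{t(f)}$, and its reverse is
$p\tau_fH_{\bar f}$. The graph is a tree, the \emph{Bass--Serre
tree}~\cite[Section~I.5]{Serre}.

\subsection{Relatively hyperbolic groups}

\begin{defn}\label{def:gate}
A subgroup $H$ of $K=\gspan{A}$ is \emph{gated} over $A$ if there is an
integer $C\ge0$ such that for each $x\in K$ some $p\in H$, called a
\emph{gate} for $x$, satisfies
$$d(x,h)\ge d(x,p)+d(p,h)-C\qquad\text{for all }h\in H.$$
\end{defn}

By translation, every left coset of $H$ then has the same property, with
the same constant.

\begin{thm}\label{thm:relhyp}
Let $K$ be a finitely generated group that is hyperbolic relative to a
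finite collection of abelian subgroups.
\begin{enumerate}
\item \cite[Corollary~1.8]{AC} The group $K$ is shortlex automatic over
some ordered generating set.
\item \cite[Theorem~2.14]{Sisto} Every conjugate of a subgroup in the
collection is gated over every generating set of $K$.
\end{enumerate}
\end{thm}

The inequality in Definition~\ref{def:gate} is property (AP1)
of~\cite{Sisto}. That paper uses the characterization of relative
hyperbolicity from~\cite{DS}. Conjugates are covered because $K$ is also
hyperbolic relative to the image of the collection under any inner
automorphism.

\subsection{3-manifolds}\label{sub:3mfld}

Manifolds are connected. A compact 3-manifold has \emph{incompressible
toral boundary} if its boundary is a possibly empty union of
$\pi_1$--injective tori. The conjugates of the fundamental groups of these
tori are the \emph{peripheral subgroups}. We call such a manifold
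\emph{hyperbolic} if its interior has a complete hyperbolic metric of
finite volume.

\begin{thm}\label{thm:topology}
Let $M$ be a compact, orientable, irreducible 3-manifold with
incompressible toral boundary.
\begin{enumerate}
\item \emph{(Geometrization; see~\cite[Chapter~1]{AFW}.)} A finite,
possibly empty, family of disjoint incompressible tori cuts $M$ into pieces
that are hyperbolic or Seifert fibered.
\item \emph{(Hempel~\cite{Hempel}, with geometrization.)} The group
$\pi_1(M)$ is residually finite.
\item \emph{(Farb~\cite[Theorem~5.1]{Farb}.)} If $M$ is hyperbolic, then
$\pi_1(M)$ is hyperbolic relative to a collection of peripheral subgroups,
one for each boundary torus.
\end{enumerate}
\end{thm}

We also use two standard facts about a compact orientable Seifert fibered
manifold $N$; see~\cite[Sections~2 and~3]{Scott}.
\begin{description}
\item[(S1)] If $N$ is closed and $\pi_1(N)$ is not virtually cyclic, then
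$N$ is finitely covered by a circle bundle over a closed orientable surface
of positive genus.
\item[(S2)] If $\partial N\ne\emptyset$, then a regular fiber $z$ generates
an infinite cyclic normal subgroup of $\pi_1(N)$ that lies in every
peripheral subgroup. The quotient is a free product of finitely many cyclic
groups. Each finite factor is generated by the image of an exceptional
fiber, and that fiber commutes with $z$.
\end{description}


\section{Autostackability for graphs of groups}\label{sec:gog}

In this section we prove the gluing theorem. We first state the condition
on the edge groups.

\begin{defn}\label{def:descent}
Let $K$ be a group with an autostackable structure. A \emph{descent} for a
subgroup $H\le K$ is a regular function $\delta\colon K\to H$, with
$\delta(1)=1$, such that
\begin{enumerate}
\item each left coset of $H$ contains exactly one element $s$ with
$\delta(s)=1$, called its \emph{sink}, and
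\item iterating $k\mapsto k\delta(k)$ takes each element of $K$ to a sink
in finitely many steps.
\end{enumerate}
\end{defn}

For example, the constant function is a descent for the trivial subgroup.

\begin{thm}\label{thm:gog}
Let $\gog$ be a graph of groups over a finite connected graph with $n$
vertices. Suppose that each vertex group has an autostackable structure in
which every incident edge group has a descent. Then every group containing
$\pi_1(\gog)$ as a subgroup of finite index at least $n$ is autostackable.
\end{thm}

\begin{proof}
Let $G$ be such a group, and use the notation of Section~\ref{sub:gog}. Let
$A_v$, $T_v$, $\nf_v$ and $\phi_v$ be the data of the structure on $G_v$,
and let $\delta_f$ be the descent for $H_f\le G_{i(f)}$. Attaching a leaf
with trivial vertex and edge groups to $\Lambda$ changes neither $P$ nor
the hypothesis on descents. So we may assume that $|V|=[G:P]$.

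Index a set of representatives $r_v$ for the right cosets of $P$ in $G$ by
$V$, with $r_{v_0}=1$. Each element of $G$ is uniquely a product $pr_v$
with $p\in P$. We write this element as $(p,v)$ and call $v$ its
\emph{type}. Let $A$ be the disjoint union of $\velam$ and the sets $A_v$,
where the letters $a\in A_v$ and $f\in\velam$ represent the elements
$$[a]:=r_v^{-1}ar_v\qquad\text{and}\qquad
[f]:=r_{i(f)}^{-1}\tau_fr_{t(f)}$$
of $G$. Then
\begin{equation}\label{eq:edges}
(p,v)[a]=(pa,v)\qquad\text{and}\qquad (p,i(f))[f]=(p\tau_f,t(f)).
\end{equation}
The set $A$ is inverse-closed. No letter represents $1$, since an edge $f$
either changes the type or is a loop with $\tau_f\ne1$.

Let $X$ be the graph with vertex set $G$ and with the labeled edges
described by~\eqref{eq:edges}. It is invariant under left multiplication by
$P$. A \emph{sheet} is a set $pG_v\times\{v\}$ together with its
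$A_v$--edges, and a \emph{band} is the set of $f$--edges that start in a
set $pH_f\times\{i(f)\}$. By~\eqref{eq:edges}, the sheets and bands fit
together as the vertices and directed edges of the Bass--Serre tree. Sheets
are connected, so $X$ is connected. Thus $A$ generates $G$, and $X$ is a
spanning subgraph of $\Gamma_A(G)$.

\medskip
\noindent\textbf{The spanning tree:}
Root the Bass--Serre tree at the sheet containing $1=(1,v_0)$, so that each
band points outward or inward. Working outward, we choose an \emph{origin}
in each sheet and a \emph{bridge} in each outward band. The origin of the
root sheet is $1$. In a sheet with origin $(o,v)$, give the vertex $(ok,v)$
the \emph{coordinate} $k\in G_v$. This identifies the sheet with
$\Gamma_{A_v}(G_v)$. For a band of $f$--edges leaving this sheet, the
coordinates of the initial vertices form a left coset of $H_f$. If the band
points outward, its bridge is the edge that starts at the sink of this
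coset. The terminal vertex of the bridge is the origin of the next sheet.

Let $T$ be the union of the bridges and of the copies of the trees $T_v$ in
the sheets. It meets each sheet in a spanning tree, and it has exactly one
edge over each edge of the Bass--Serre tree. So $T$ is a spanning tree of
$\Gamma_A(G)$. Moreover,
\begin{equation}\label{eq:bridge}
\text{an $f$--edge of $X$ starting at coordinate $k$ lies in $T$}
\iff \delta_f(k)=1.
\end{equation}
For an outward band this holds by construction. In an inward band the edge
of $T$ is a reversed bridge. It starts at coordinate $1$, which is the sink
of its coset because $\delta_f(1)=1$.

A non-backtracking path in $T$ from $1$ crosses bridges only outward, so it
enters each sheet at the origin. By~\eqref{eq:bridge}, the normal forms are
therefore the words
$$w_0f_1w_1\cdots f_mw_m\qquad(m\ge0)$$
in which $f_1\cdots f_m$ is a path in $\Lambda$ through vertices
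$v_0,\dots,v_m$, each $w_j$ is a normal form of $G_{v_j}$, each
$\delta_{f_j}(w_{j-1})$ equals $1$, and no subword $f\bar f$ occurs. The
element represented by this word has type $v_m$ and coordinate $w_m$.

\medskip
\noindent\textbf{The flow function:}
For each $v\in V$ and $a\in A$, fix a word $u_{v,a}$ that labels a path in
$X$ from $r_v$ to $r_v[a]$. For $g\in G$ with type $v$ and coordinate $k$,
let $\Phi(e_{g,a})$ be the path from $g$ labeled by
$$
\phi(g,a):=
\begin{cases}
\phi_v(k,a) & \text{if } a\in A_v,\\
\nf_v(h)\;f\;\nf_{t(f)}(\tau_f^{-1}h^{-1}\tau_f)
  & \text{if } a=f\in\velam \text{ and } i(f)=v,
    \text{ where } h:=\delta_f(k),\\
u_{v,a} & \text{otherwise.}
\end{cases}
$$
The three cases apply to edges in sheets, edges in bands, and edges outside
$X$.

\medskip
\noindent\textbf{Property (F1):}
In each case the path lies in $X$ and ends at $g[a]$. This follows
from~\eqref{eq:edges} in the first two cases, and from the $P$--invariance
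of $X$ in the third. Only finitely many labels occur, since each $\phi_v$
and each $\delta_f$ has finite image.

\medskip
\noindent\textbf{Property (F2):}
An edge of $T$ in a sheet is fixed, by (F2) for the vertex group. For an
edge of $T$ in a band,~\eqref{eq:bridge} gives $h=1$, so $\phi(g,f)=f$.

\medskip
\noindent\textbf{Property (F3):}
Suppose that $e_1,e_2,\dots$ is an infinite sequence of edges outside $T$,
with each $e_{j+1}$ on $\Phi(e_j)$. All terms after the first lie in $X$.
If some term lies in a sheet, then all later terms lie in that sheet, which
contradicts (F3) for the vertex group. Otherwise $e_2,e_3,\dots$ lie in a
single band of $f$--edges, and the coordinates of their initial vertices
are obtained by iterating $k\mapsto k\delta_f(k)$. One of these coordinates
is a sink, so by~\eqref{eq:bridge} one of the edges lies in $T$. This is
again a contradiction.

\medskip
\noindent\textbf{Autostackability:}
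Consider an automaton that records the previous letter and the current
vertex $v$ of $\Lambda$. It runs in parallel the automata for the normal
forms of $G_v$ and for the fibers of the functions $\phi_v(\cdot,a)$ and
$\delta_f$, where $a\in A_v$ and $i(f)=v$. After each letter of $\velam$ it
starts the automata of the new vertex. This finite state automaton can
check every condition in the description of the normal forms. After it
reads $\nf(g)$, its state determines $v$ and all of the values
$\phi_v(k,a)$ and $\delta_f(k)$, and hence determines $\phi(g,a)$ for every
$a\in A$. So each $\phi(\cdot,a)$ is regular.
\end{proof}

With one vertex and no edges, Theorem~\ref{thm:gog} recovers the fact that
autostackability passes to finite index
supergroups~\cite[Theorem~3.4]{BHJ}.


\section{Shortlex automatic groups and gated subgroups}\label{sec:gates}

In this section we construct descents. Shortlex automatic groups are known
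to be autostackable~\cite{BH,BHH}. We include the short argument because we
need the normal forms to be the shortlex ones.

\begin{prop}\label{prop:descent}
If $K$ is shortlex automatic over $A$, then $K$ has an autostackable
structure in which every subgroup that is gated over $A$ has a descent.
\end{prop}

\begin{proof}
The shortlex normal forms are prefix-closed, so they define a spanning tree
$T$. Let $\kappa$ be their fellow traveler constant.

\medskip
\noindent\textbf{The flow function:}
Let $\Phi$ fix the edges of $T$. For any other edge $e_{k,a}$, put
$j:=\max\{|k|-\kappa,0\}$ and write $\nf(k)=uw$ and $\nf(ka)=u'w'$ with
$\ell(u)=\ell(u')=j$. The word $c:=\nf(wa(w')^{-1})$ represents $u^{-1}u'$.
So $\ell(c)\le\kappa$, and $c$ is empty if $j=0$. Define
$\phi(k,a):=w^{-1}cw'$. Since $\ell(w)\le\kappa$ and
$\ell(w')\le\kappa+1$, property (F1) holds. Any edge of this path outside
$T$ lies on the part labeled $c$. Such an edge exists only if $j>0$, and
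then it starts at distance at most $j+\kappa-1<|k|$ from $1$. This gives
(F3). Finally, an automaton reading the pair $(\nf(k),\nf(ka))$ can decide
whether $e_{k,a}$ lies in $T$ and can find $w$ and $w'$. The multiplier
relation is synchronously regular, so $\phi(\cdot,a)$ is regular.

\medskip
\noindent\textbf{The descent:}
Let $H$ be gated with constant $C$. Among the finitely many $h\in H$ with
$|h|\le 4C+1$, let $\delta(k)$ be the one for which $kh$ is shortlex least.
This function is regular, because the multiplier relations and the shortlex
order are synchronously regular. We have $\delta(1)=1$. If $\delta(k)\ne1$
then $k\delta(k)$ precedes $k$, so iteration always reaches an element $s$
with $\delta(s)=1$. It remains to show that a left coset $Y$ of $H$
contains only one such element.

Let $p\in Y$ be a gate for $1$, and let $s\in Y$ satisfy $\delta(s)=1$. We
claim that $d(p,s)\le2C$. If not, let $x$ be the vertex with $d(x,s)=2C+1$
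on a geodesic from $p$ to $s$, and let $y\in Y$ be a gate for $x$. Then
$$d(p,s)=d(x,p)+d(x,s)\ge 2d(x,y)+d(y,p)+d(y,s)-2C
  \ge 2d(x,y)+d(p,s)-2C,$$
so $d(x,y)\le C$. Hence $d(s,y)\le3C+1$ and
$$|y|\le |p|+d(p,x)+C=|p|+d(p,s)-C-1<|s|,$$
where the last inequality holds because $p$ is a gate for $1$. This
contradicts $\delta(s)=1$ and proves the claim.

Any two elements of $Y$ at which $\delta$ equals $1$ are therefore at most
$4C$ apart. By the definition of $\delta$ neither precedes the other, so
they are equal.
\end{proof}

Theorem~\ref{thm:relhyp} verifies the hypotheses of this proposition for
hyperbolic pieces. For Seifert pieces we will need only the following case.

\begin{lem}\label{lem:product}
Let $K=F\times\gspan{z}$, where $F$ is free with finite basis $B$ and $z$
has infinite order. Order $A:=B^{\pm1}\cup\{z^{\pm1}\}$ with $z^{\pm1}$
last. Then $K$ is shortlex automatic over $A$, and
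$\gspan{c}\times\gspan{z}$ is gated over $A$ for every $c\in F$.
\end{lem}

\begin{proof}
The shortlex normal forms are the words $wz^j$ with $w$ freely reduced over
$B^{\pm1}$. They form a regular language and fellow travel with $\kappa=2$.

In the Cayley tree of $F$, the union of the geodesics from $c^j$ to
$c^{j+1}$, for $j\in\Z$, is a subtree that lies within distance $|c|$ of
$\gspan{c}$. Every geodesic from $x\in F$ to this subtree passes through
the vertex $q$ of the subtree closest to $x$. So any $p\in\gspan{c}$ with
$d(p,q)\le|c|$ is a gate for $x$ in $\gspan{c}$, with $C=2|c|$. Distance in
$K$ is the sum of the distances in the factors, so $pz^j$ is a gate for
$xz^j$ in $\gspan{c}\times\gspan{z}$, with the same constant.
\end{proof}


\section{3-Manifolds}\label{sec:3mfld}

In this section we choose a finite cover to which Theorem~\ref{thm:gog}
applies. It is well known that Seifert pieces become products in suitable
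finite covers; compare~\cite{Hempel}. The following version lets us arrange
this by residual finiteness alone.

\begin{lem}\label{lem:seifert}
Let $K$ be the fundamental group of a compact orientable Seifert fibered
manifold with nonempty incompressible boundary. There is a finite set
$S\subset K\setminus\{1\}$ with the following property. Every finite index
normal subgroup $K'$ of $K$ disjoint from $S$ is a product $F\times Z$,
with $F$ free of finite rank and $Z$ infinite cyclic, and each peripheral
subgroup of $K$ meets $K'$ in $\gspan{c}\times Z$ for some $c\in F$.
\end{lem}

\begin{proof}
Let $z$ be a regular fiber and let $Q:=K/\gspan{z}$. The group $Q$ is
infinite because $K$ contains $\Z^2$. By (S2) there are finitely many
elements $x_j\in K$, each commuting with $z$, whose images represent the
conjugacy classes of nontrivial torsion elements of $Q$. If there are any
such classes, then $Q$ is a nontrivial free product, so each $x_j$ has a
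conjugate $y_j$ with $[x_j,y_j]\ne1$. Since $\gspan{z}$ is normal, $y_j$
also commutes with $z$. Let $S$ consist of $z^2$ and the commutators
$[x_j,y_j]$.

No $k\in K'$ conjugates $z$ to $z^{-1}$, for then $z^2=zkz^{-1}k^{-1}$
would lie in $K'$. So $Z:=K'\cap\gspan{z}$ is central in $K'$. No element
$x_jz^l$ lies in $K'$, for then $[x_j,y_j]=[x_jz^l,y_j]$ would lie in $K'$.
So the finite index normal subgroup $K'/Z$ of $Q$ is torsion-free. By the
Kurosh subgroup theorem it is free, and its rank is finite. A central
extension of a free group splits, so $K'=F\times Z$. Finally, a peripheral
subgroup meets $K'$ in an abelian group containing $Z$, and every such
subgroup of $F\times Z$ has the form $\gspan{c}\times Z$.
\end{proof}

\begin{thm}\label{thm:main}
The fundamental group of a compact 3-manifold with incompressible toral
boundary is autostackable. This includes all closed 3-manifolds.
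\end{thm}

\begin{proof}
Let $M$ be such a manifold. The hypothesis on the boundary passes to finite
covers and to connected summands, and autostackability passes to finite
index supergroups and to free products. So we may assume that $M$ is
orientable and prime. If $\pi_1(M)$ is word hyperbolic, then it is shortlex
automatic and Proposition~\ref{prop:descent} applies. This disposes of
closed hyperbolic manifolds and of manifolds with virtually cyclic group,
including $S^2\times S^1$. In particular, we may assume that $M$ is
irreducible.

If $M$ is closed and Seifert fibered, use (S1) to replace it by a circle
bundle over a surface of positive genus, and cut along the torus over a
nonseparating simple closed curve. Otherwise cut along the tori of
Theorem~\ref{thm:topology}(1). In both cases we obtain pieces
$N_1,\dots,N_n$, each hyperbolic or Seifert fibered, and each with nonempty
incompressible toral boundary. Their fundamental groups $K_1,\dots,K_n$ are
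infinite subgroups of $G:=\pi_1(M)$.

Choose $n$ distinct elements in each $K_j$. By residual finiteness there is
a homomorphism $q$ from $G$ onto a finite group that is injective on each
of these $n$--element sets, and that kills no element of the sets $S$ given
by Lemma~\ref{lem:seifert} for the Seifert pieces. Let $P:=\ker q$, let
$m:=[G:P]$, and let $M'$ be the corresponding cover of $M$. The preimage of
$N_j$ has
$$m/|q(K_j)|\le m/n$$
components, each a copy of the cover of $N_j$ with group $P\cap K_j$. So
the lifted tori cut $M'$ into at most $m$ pieces. Hence $P$ is the
fundamental group of a graph of groups with at most $[G:P]$ vertices, in
which the vertex groups are the groups of these pieces and the edge groups
are peripheral.

Each vertex group is shortlex automatic over a generating set for which all
of its peripheral subgroups are gated. For a cover of a hyperbolic piece,
which is again hyperbolic, this follows from
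Theorems~\ref{thm:topology}(3) and~\ref{thm:relhyp}. For a cover of a
Seifert piece it follows from Lemmas~\ref{lem:seifert}
and~\ref{lem:product}. Proposition~\ref{prop:descent} now provides the
autostackable structures and descents required by Theorem~\ref{thm:gog},
and so $G$ is autostackable.
\end{proof}


\section{Automatic groups and prefix-closed normal forms}\label{sec:aut}

We end with an independent observation. A group with a prefix-closed
automatic structure with uniqueness is
autostackable~\cite[Theorem~4.1]{BHH}. Whether every automatic group has
such a structure was asked in~\cite{ECHLPT} and is recorded as open
in~\cite{BHH,Rees}. The answer is positive if the generating set may be
enlarged. We make no claim for a fixed generating set.

\begin{prop}\label{prop:aut}
Every automatic group has a prefix-closed automatic structure with
uniqueness over some generating set, and hence is autostackable.
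\end{prop}

\begin{proof}
Take an automatic structure with uniqueness $L$ over a set
$B$~\cite[Theorem~2.5.1]{ECHLPT}. After changing one word, we may assume
that $L$ contains the empty word. Fix a deterministic automaton for $L$,
with $n$ states. For a prefix $u$ of a word of $L$, let $s(u)$ be the
shortlex least word with $us(u)\in L$. It has length less than $n$ and
depends only on the state reached by $u$.

Write $w\in L$ as $b_1\cdots b_kr$ with $\ell(b_j)=n$ and $\ell(r)<n$. For
$0\le j\le k$ put $s_j:=s(b_1\cdots b_j)$ and
$w_j:=b_1\cdots b_js_j\in L$; thus $w_0$ is empty. Assign to $w$ the
sequence $w_0,w_1,\dots,w_k,w$, omitting the last term if $w=w_k$.
Consecutive terms differ in the group by $s_{j-1}^{-1}b_js_j$ or by
$s_k^{-1}r$. These differences lie in the set $A$ of nontrivial elements of
$B$--length less than $3n$, so they spell a word $\widehat w$ over $A$ that
represents the same element as $w$.

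Since $\ell(s_j)<n$, the sequence assigned to $w_j$ is $w_0,\dots,w_j$.
Hence the words $\widehat w$ form a prefix-closed set of normal forms. This
set is regular: a nondeterministic automaton guesses the blocks $b_j$ and
$r$, follows the state of the automaton for $L$, which determines $s_j$,
and checks each letter. Finally, $\widehat w(j)$ lies within $B$--distance
$n$ of $w(jn)$ for every $j\ge0$, so the new normal forms inherit the
fellow traveler property from $L$.
\end{proof}

This gives another route to Theorem~\ref{thm:main}. The group of an
orientable prime manifold as in that theorem is automatic unless the
manifold is closed with \emph{Nil} or \emph{Sol}
geometry~\cite[Theorem~12.4.7]{ECHLPT}, and the exceptional groups are
autostackable by~\cite[Corollary~1.5]{BHH}. That route leaves the gluing
along tori to~\cite{ECHLPT}, whereas
Sections~\ref{sec:gog}--\ref{sec:3mfld} carry it out directly.


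\end{document}
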